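\documentclass{ws-procs975x65}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{#1.} {\itshape #2}\par\medskip}

\begin{document}

\title{Ill-posed evolution from couplings between nonmetricity and matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the characteristic polynomial of gravity with a nonminimal coupling between the nonmetricity $Q$ and the matter Lagrangian, without assuming any symmetry of the background. Besides the light cone and a matter factor, it contains an explicit sextic whose form is independent of the coupling functions. Its complex roots make the initial value problem ill-posed in the sense of Hadamard, whatever finite loss of derivatives is allowed. We then construct exact homogeneous solutions that are ill-posed for every choice of initial hypersurface, and that approximate arbitrarily well the regular flat Friedmann cosmologies with a varying effective gravitational coupling, on all three connection branches. The results include $f(Q)$ gravity as a special case.
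\end{abstract}

\bodymatter

\section{Introduction}

Any modification of general relativity (GR) proposed to explain cosmic acceleration must also be able to predict the future from initial data. Here we examine this requirement in symmetric teleparallel gravity\cite{Nester,CGR}, where the connection is flat and torsion-free and gravitation is described by the nonmetricity $Q_{\alpha\mu\nu}=\nabla_\alpha g_{\mu\nu}$.

Harko, Koivisto, Lobo, Olmo and Rubiera-Garcia\cite{Harko1,Harko2} introduced in this setting the Lagrangian $\frac12 f_1(Q)+f_2(Q)L_M$, in analogy with curvature-matter couplings\cite{Bertolami}. They derived its field equations and the extra force on matter, and found accelerating Friedmann-Robertson-Walker (FRW) solutions. Since the metric equations are of second order, they expected the theory to be better behaved than its curvature counterpart.

Later tests of stability have concentrated on isotropic backgrounds. In $f(Q)$ gravity, each of the three flat FRW branches is strongly coupled or carries a ghost\cite{Gomes,HHK}, and Ref.~\refcite{HHK} also treats spatial curvature. The ghost has been confirmed in the scalar-tensor representation and is expected to survive generic matter couplings\cite{Nonviable}. It has been exhibited for particular couplings of $Q$ to an inflaton\cite{Shiravand}. A parallel literature counts the degrees of freedom of $f(Q)$ gravity. Some analyses give seven, or at most seven\cite{Gomes,Nonviable,DAmbrosio,Heisenberg}, whereas the value eight of Hu, Katsuragawa and Qiu\cite{Hu} has recently been recovered on a regular branch\cite{Tilting} (see also Ref.~\refcite{Extended}).

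Neither a ghost nor a count of modes decides whether the classical evolution is well-posed. A free scalar with the wrong overall sign, for example, still obeys the wave equation. The question is one about characteristics, which have been studied in $f(T)$ gravity\cite{Ong}. To our knowledge, they have not been determined on general backgrounds for $f(Q)$ gravity or its matter couplings.

We determine them here, and find an instability whose rate grows without bound with the wave number. The factor responsible vanishes identically on isotropic cosmologies, so perturbation theory around them does not reveal it, yet it is present on exact solutions arbitrarily close to them. The tools are classical: gauge source functions\cite{Friedrich}, the weighted symbols of Douglis and Nirenberg\cite{DN}, and the complex geometric optics of Lax\cite{Lax}. What we add is a form of the field equations to which these tools apply, its determinant, and the exact solutions.

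Section~\ref{secII} derives the characteristic polynomial (Theorem 1) and the resulting ill-posedness (Theorem 2). Section~\ref{secIII} constructs the cosmological solutions (Theorem 3), and Section~\ref{secIV} discusses the scope of the results.

\section{Characteristics of the nonmetricity-matter coupling}\label{secII}

\subsection{Action and field equations}

We use the signature $(-+++)$ and write $\cD_\mu$, $R$ and $G_{\mu\nu}$ for the Levi-Civita derivative, its Ricci scalar and its Einstein tensor. With $C^\alpha{}_{\mu\nu}=\{{}^{\alpha}_{\mu\nu}\}-\Gamma^\alpha{}_{\mu\nu}$, the nonmetricity scalar of Ref.~\refcite{Harko1} is
\be\label{Q}
Q=-R+\cD_\alpha\left(g^{\mu\nu}C^\alpha{}_{\mu\nu}-g^{\alpha\mu}C^\nu{}_{\mu\nu}\right).
\ee
The second derivatives of the metric cancel in this expression. The action is
\be\label{action}
S=\frac12\int \mathrm{d}^4x\sqrt{-g}\,f\,,\qquad f=f_1(Q)+2f_2(Q)L_M\,.
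\ee
Matter consists of $m\ge0$ scalars $\psi^A$ with a first-order Lagrangian, which includes perfect fluids. In this section $f$ may be any smooth scalar function $f(Q,g,\psi,\partial\psi)$, and all solutions are smooth.

We pass to the equivalent Lagrangian $f(\chi,g,\psi,\partial\psi)+F(Q-\chi)$, with independent scalars $\chi$ and $F$. On shell, $F=f_1'+2f_2'L_M$ sets the effective gravitational coupling. We work in the coincident gauge $\Gamma=0$, and define
\be\label{defs}
\fg^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu},\quad Z^\mu=\partial_\nu\fg^{\mu\nu},\quad F_\mu=\nabla_\mu F,\quad F_{\mu\nu}=\nabla_\mu\nabla_\nu F .
\ee

The equations of $F$, $\chi$ and $\psi^A$ are
\be\label{scalars}
Q-\chi=0,\qquad f_\chi-F=0,\qquad
\cE_A\equiv\cD_\mu\frac{\partial f}{\partial(\partial_\mu\psi^A)}-\frac{\partial f}{\partial\psi^A}=0 .
\ee
Since $\sqrt{-g}\,Q$ is a first-order Lagrangian for the Einstein tensor, the metric equation has the form
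\be\label{metric}
\cE^{\mu\nu}\equiv F G^{\mu\nu}+B^{\mu\nu}(g,\partial g,F,\partial F,\chi,\psi,\partial\psi)=0 .
\ee
We shall not need $B^{\mu\nu}$ explicitly. The variations that keep the connection flat and torsion-free are $\delta\Gamma^\alpha{}_{\mu\nu}=\partial_\mu\partial_\nu\xi^\alpha$. In Eq.~(\ref{Q}) the third derivatives of $\xi$ cancel, leaving
\be\label{dQ}
\sqrt{-g}\,\delta_\Gamma Q=-\partial_\alpha\fg^{\mu\nu}\,\partial_\mu\partial_\nu\xi^\alpha+Z^\mu\partial_\mu\partial_\nu\xi^\nu .
\ee
Multiplying by $F$ and integrating by parts twice gives the connection equation
\be\label{conn}
\cC_\alpha\equiv F_\alpha\,\partial_\mu Z^\mu-\partial_\alpha(F_\mu Z^\mu)+2F_{\alpha\mu}Z^\mu-F_{\mu\nu}\partial_\alpha\fg^{\mu\nu}=0 .
\ee
By the Noether identity of general covariance, $\cD_\mu\cE^{\mu}{}_{\alpha}$ is a linear combination of $\cC_\alpha$, with nonzero coefficient, and the left-hand sides of Eqs.~(\ref{scalars}).

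\subsection{The characteristic polynomial}

The derivatives of $Z^\mu$ enter Eq.~(\ref{conn}) in only two combinations. We therefore regard $Z^\mu$ as an independent unknown and give these combinations their own variables, $\theta$ and $\sigma$. With $Y^\mu=(\partial_\nu\fg^{\mu\nu}-Z^\mu)/\sqrt{-g}$, the \emph{extended system} consists of Eqs.~(\ref{scalars}) and
\begin{align}
\cE^{\mu\nu}+F\left(\cD^{(\mu}Y^{\nu)}-\tfrac12 g^{\mu\nu}\cD_\alpha Y^\alpha\right)&=0,\label{e1}\\
\partial_\mu Z^\mu-\theta&=0,\label{e2}\\
F_\mu Z^\mu-\sigma&=0,\label{e3}\\
F_\alpha\theta-\partial_\alpha\sigma+2F_{\alpha\mu}Z^\mu-F_{\mu\nu}\partial_\alpha\fg^{\mu\nu}&=0.\label{e4}
\end{align}
Its solutions with $Y=0$ are exactly those of the original equations. For any of its solutions, $\cC_\alpha$ is linear and homogeneous in $Y$ and $\partial Y$. The divergence of Eq.~(\ref{e1}) and the Noether identity then give
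\be\label{wave}
F\,\cD_\mu\cD^\mu Y^\nu+(\text{terms linear in }Y\text{ and }\partial Y)=0 .
\ee

We assign weights $r_j$ to the $18+m$ unknowns and $s_i$ to the $18+m$ equations:
\[
\begin{array}{c|ccccccc}
\text{unknown}&\fg^{\mu\nu}&Z^\mu&\theta&\sigma&F&\chi&\psi^A\\
r_j&2&1&1&2&3&2&3\\ \hline
\text{equation}&\ (\ref{e1})\ &\ (\ref{e2})\ &\ (\ref{e3})\ &\ (\ref{e4})\ &\ Q-\chi\ &\ f_\chi-F\ &\ \cE_A\\
s_i&0&0&1&1&1&2&1
\end{array}
\]
By inspection, equation $i$ contains at most $r_j-s_i$ derivatives of unknown $j$. The principal symbol $\sP(x,k)$ is obtained by linearizing, keeping the terms with exactly this number of derivatives, and replacing $\partial_\mu$ by $k_\mu$.

Let $h^{\mu\nu},z^\mu,\vartheta,\varsigma,\varphi$ be the amplitudes of the perturbations of $\fg^{\mu\nu},Z^\mu,\theta,\sigma,F$. Write $k^2=g^{\mu\nu}k_\mu k_\nu$ and
\be\label{q}
q_\alpha(k)=k_\mu k_\nu\nabla_\alpha\fg^{\mu\nu}.
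\ee
The second-order part of $2\sqrt{-g}\,G^{\mu\nu}$ is $\partial^\alpha\partial_\alpha\fg^{\mu\nu}-2\partial_\alpha\partial^{(\mu}\fg^{\nu)\alpha}+g^{\mu\nu}\partial_\alpha\partial_\beta\fg^{\alpha\beta}$. For $F\neq0$, the first 17 rows of $\sP$ are thus, up to nonzero factors,
\begin{gather}
k^2h^{\mu\nu}-2k^{(\mu}z^{\nu)}+g^{\mu\nu}\,k\cdot z\,,\label{p1}\\
k\cdot z\,,\qquad F_\mu z^\mu\,,\label{p2}\\
2F_{\alpha\mu}z^\mu+F_\alpha\vartheta-k_\alpha\varsigma'-q_\alpha\varphi\,,\label{p3}\\
\Lambda(h)\,.\label{p4}
\end{gather}
Here $\varsigma'=\varsigma+F_{\mu\nu}h^{\mu\nu}-2(k\cdot Z)\varphi$ is a change of variable with unit determinant, and $\Lambda$ is the first-order symbol of $\sqrt{-g}\,\delta Q$.

These rows do not involve $\chi$ or $\psi^A$, so $\sP$ is block triangular. The remaining diagonal block has determinant
\be\label{M}
\cM(k)=\det\begin{pmatrix} f_{\chi\chi}& f_{\chi B}^{\ \nu}k_\nu\\[2pt] f_{\chi A}^{\ \mu}k_\mu\ & f_{AB}^{\mu\nu}k_\mu k_\nu\end{pmatrix},
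\ee
where an index pair ${}^\mu_A$ denotes differentiation with respect to $\partial_\mu\psi^A$.

For $k^2\ne0$ we eliminate $h$ using the ten rows (\ref{p1}). This contributes $(k^2)^{10}$ to the determinant, and sets
\be\label{h}
h^{\mu\nu}=2k^{(\mu}\xi^{\nu)}-g^{\mu\nu}\,k\cdot\xi\,,\qquad \xi^\mu=z^\mu/k^2 .
\ee
Now $-\sqrt{-g}\,h$ is the symbol of the Lie derivative of $\fg$ along $\xi$. Dragging both the metric and the connection changes $Q$ only by $\xi^\mu\partial_\mu Q$. The second derivatives of $\xi$ in the metric variation must therefore cancel those in Eq.~(\ref{dQ}), which gives
\be
\sqrt{-g}\,\Lambda(h)=\frac{(k\cdot Z)(k\cdot z)-q\cdot z}{k^2}\,.
\ee
We remove the term in $k\cdot z$ with the first row of (\ref{p2}), and extract the factor $1/k^2$. Up to signs and ordering, what is left is the $7\times7$ determinant
\be\label{border}
\det\begin{pmatrix}2F_{\alpha\mu}&F_\alpha&k_\alpha&q_\alpha\\ F_\mu&0&0&0\\ k_\mu&0&0&0\\ q_\mu&0&0&0\end{pmatrix}=-2F_{\mu\nu}w^\mu w^\nu,\qquad
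w^\mu=\epsilon^{\mu\nu\rho\lambda}F_\nu k_\rho q_\lambda\,,
\ee
with $\epsilon$ the permutation symbol. To check this identity, take $\mathrm{d}F,k,q$ as three of the basis covectors. If they are dependent, both sides vanish. As $\det\sP$ is a polynomial, the restriction $k^2\neq0$ can be dropped, and we have proved the following.

\result{Theorem 1}{At any point of any solution where $F\neq0$, the determinant of $\sP$ is a nonzero, $k$-independent multiple of
\be\label{D}
D(k)=(k^2)^9\,\cS(k)\,\cM(k)\,,\qquad \cS(k)=w^\mu(k)\,w^\nu(k)\,\nabla_\mu\nabla_\nu F\,.
\ee}

The vector $w$ is cubic in $k$, so $\cS$ is a sextic. Since $w^\mu F_\mu=0$, only the restriction of $F_{\mu\nu}$ to the level sets of $F$ matters. Up to a factor, this is their second fundamental form in the affine coordinates of $\nabla$. We call a level set \emph{strictly convex} where this form is definite.

The degree of $D$ provides a check. Discarding the factor $(k^2)^4$ that belongs to Eq.~(\ref{wave}) leaves degree $2(8+m)$, in agreement with the eight gravitational degrees of freedom of Refs.~\refcite{Hu} and \refcite{Tilting}.

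\subsection{Failure of continuous dependence}

Let $\mathbb{E}$ collect the left-hand sides of all the original equations (\ref{scalars}), (\ref{metric}) and (\ref{conn}), constraints included. Fix a point $o$ and a function $t$ with $t(o)=0$ and $\mathrm{d}t(o)=n\neq0$. In a well-posed problem, a perturbation that vanishes initially is controlled by the sources that have acted since. Thus, for some neighbourhood $U$ of $o$, some integer $K$ and some constant $C$, one requires
\be\label{est}
|\delta g(o)|\le C\,\|\delta\mathbb{E}\|_{C^K(U\cap\{t\le0\})}
\ee
for all smooth linear perturbations of $g,F,\chi,\psi$ with compact support in $U$. We call a solution \emph{ill-posed at $(o,n)$} if this fails for every such $t$ and all $U$, $K$ and $C$. Coordinate freedom cannot cause a failure, because only affine transformations preserve $\Gamma=0$.

We first show that the following condition implies ill-posedness at $(o,n)$:
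\begin{quote}
$(*)$ For some real covector $\kappa$, the polynomial $\cS(\kappa+\tau n)$ at $o$ has a nonreal root $\tau_*$ that is a simple root of $D(\kappa+\tau n)$.
\end{quote}
The argument follows Lax\cite{Lax}, with an additional step for the constraints. Take $(t,y^a)$, centred at $o$, as independent variables. After a real shift of $\tau$, and complex conjugation if necessary, we may assume $\kappa=\kappa_a\mathrm{d}y^a$ and $\mathrm{Im}\,\tau_*<0$. Until the last step, all functions are formal power series at $o$.

\emph{Phase.} Because the root is simple, $D(x,\mathrm{d}\Phi)=0$ can be solved for $\partial_t\Phi$. It has a formal solution with $\Phi|_{t=0}=\kappa_ay^a+i|y|^2$ and $\partial_t\Phi(o)=\tau_*$. Then $\mathrm{Im}\,\Phi=t\,\mathrm{Im}\,\tau_*+|y|^2+O(t^2+|t||y|)$. Any truncation of order at least two therefore obeys, near $o$,
\be\label{Im}
\mathrm{Im}\,\Phi\ge c_0\left(|t|+|y|^2\right)\quad\text{for }t\le0,\qquad c_0>0 .
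\ee

\emph{Amplitudes.} Into the linearized extended system we insert
\be
u_j=e^{i\lambda\Phi}\sum_{l\ge0}(i\lambda)^{2-r_j-l}A_{l,j}\,.
\ee
The coefficients of $(i\lambda)^{2-s_i-l}$ give
\be
\sP A_l+\mathsf{T}A_{l-1}=(\text{terms in }A_{l-2},A_{l-3},\dots),\qquad
\mathsf{T}=\frac{\partial\sP}{\partial k_\mu}\partial_\mu+\mathsf{T}_0\,,
\ee
where $k=\mathrm{d}\Phi$ and $\mathsf{T}_0$ is a matrix. At a simple root $\sP$ has corank one, so its adjugate is a product $e_Re_L$ of right and left null vectors. Jacobi's formula gives $e_L(\partial_\tau\sP)e_R=\partial_\tau\det\sP\neq0$. The equation of order $l$ fixes $A_l$ up to a scalar multiple of $e_R$. The next equation is solvable precisely when its contraction with $e_L$ holds. That contraction is a first-order equation for the scalar, in which $\partial_t$ has the nonzero coefficient just found. Hence all the $A_l$ exist, with $A_0(o)=e_R(o)$.

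The metric component $h$ of $e_R(o)$ is nonzero. Otherwise, contracting (\ref{p1}) with $k_\nu$ gives $z=0$, since $k^2\neq0$ at a simple root of $D$. The matter amplitudes then vanish because $\cM\neq0$, and (\ref{p3}) becomes a nontrivial linear relation among $\mathrm{d}F$, $k$ and $q$. This would imply $w=0$ and make the root of $\cS$ multiple.

\emph{Constraints.} The perturbation $\delta Y$ is a series of the same type, and it satisfies the linearization of Eq.~(\ref{wave}). Its first nonzero coefficient would be annihilated by $Fg^{\mu\nu}\partial_\mu\Phi\,\partial_\nu\Phi$, which does not vanish at $o$. So $\delta Y=0$, and the series solves the original linearized equations to all orders.

\emph{Truncation.} Fix integers $K$ and $L$. Truncate the series in $1/\lambda$ and the Taylor series, and multiply by a cutoff equal to one near $o$ and supported in the part of $U$ where Eq.~(\ref{Im}) applies. For $t\le0$, that inequality gives $|(t,y)|^j|e^{i\lambda\Phi}|=O(\lambda^{-j/2})$. Truncating at sufficiently high order thus yields
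\be
\|\delta\mathbb{E}\|_{C^K(U\cap\{t\le0\})}=O(\lambda^{-L}),\qquad \delta\fg(o)\to h\neq0\qquad(\lambda\to\infty).
\ee
The real or the imaginary part violates Eq.~(\ref{est}), as claimed.

The nonlinear equations inherit this failure. Adding $\lambda^{-L}$ times this perturbation to the background changes $g(o)$ by an amount of order $\lambda^{-L}$, while the full $\mathbb{E}$ is $O(\lambda^{-2L+2K+4})$ in the same norm. Since $L$ is arbitrary, the response to sources is not Lipschitz, nor H\"older with any exponent above $1/2$.

It remains to find when $(*)$ holds. Call a point \emph{generic} if (i) $F\ne0$, (ii) $\cS$ is irreducible over $\mathbb{C}$, (iii) $n_\mu\,\partial\cS/\partial k_\mu\not\equiv0$ for all real $n\ne0$, and (iv) $\cS$ does not divide $\cM$. These are open conditions. Conditions (ii) and (iii) fail only on an algebraic subset of the values of $(F_\mu,F_{\mu\nu},\nabla_\alpha\fg^{\mu\nu})$, and the example of Section~\ref{secIII} shows that this subset is proper.

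At a generic point, fix any $n\neq0$. By (ii), (iii) and Gauss's lemma, $\cS(\kappa+\tau n)$ is a nonconstant irreducible polynomial in $\tau$ over the rational functions of the $\kappa_a$. It is therefore coprime to its $\tau$-derivative and, by (iv), to $k^2\cM$. Hence, for an open dense set of real $\kappa$, it has roots and all of them are simple roots of $D$. If $\cS$ does not change sign along such a line $\kappa+\tau n$, none of these roots is real, and $(*)$ holds.

Now $w(k)$ lies in $\ker\mathrm{d}F\cap\ker k$. If $F_{\mu\nu}$ is definite on $\ker\mathrm{d}F$, then $\cS$ never changes sign, and every $n$ qualifies. In general, $F_{\mu\nu}$ has rank three on $\ker\mathrm{d}F$, since a quadratic form of lower rank would make $\cS$ reducible. It is therefore definite on a nonempty open set of two-planes there. For $n=\mathrm{d}F$, the plane $\ker\mathrm{d}F\cap\ker(\kappa+\tau n)$ is independent of $\tau$, and is one of these planes for an open set of $\kappa$. So $(*)$ holds for $n=\mathrm{d}F$, and a simple nonreal root persists when $n$ is slightly changed. This proves our second result.

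\result{Theorem 2}{At a generic point $o$, every solution is ill-posed at $(o,n)$ for all $n$ in a neighbourhood of $\mathrm{d}F$. When $\mathrm{d}F$ is timelike, this includes an open set of normals to spacelike hypersurfaces. If the level set of $F$ is strictly convex at $o$, the solution is ill-posed at $(o,n)$ for every $n\neq0$.}

\section{Cosmological applications}\label{secIII}

When both the metric and the connection are homogeneous and isotropic, the spatial part of $q_\alpha$ is parallel to that of $k_\alpha$. Then $w\equiv0$ and $\cS\equiv0$. We now show that arbitrarily small homogeneous deformations remove this degeneracy.

\subsection{Exact solutions near the FRW branches}

As in Ref.~\refcite{Harko1}, we take a perfect fluid with $L_M=-\rho$. It is described by three scalars, with number density $J=[\det(g^{\mu\nu}\partial_\mu\psi^A\partial_\nu\psi^B)]^{1/2}$, energy density $\rho(J)$ and pressure $p=J\rho'-\rho$. Consider
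\be
\mathrm{d}s^2=-N^2\mathrm{d}t^2+\sum_i a_i^2(\mathrm{d}x^i)^2,\qquad \psi^i=x^i,
\ee
together with the symmetric connection whose nonzero components are
\be\label{Gamma}
\Gamma^0{}_{00}=\frac{\dot c}{c}+b_2c,\quad \Gamma^j{}_{0i}=b_2c\,\delta^j_i,\quad
\Gamma^0{}_{ij}=\frac{b_1}{c}\,\delta_{ij},\quad \Gamma^l{}_{ij}=b\,|\epsilon_{ijl}| .
\ee
Here $N$, $a_i$ and $c=\dot\eta>0$ depend on $t$ only. The constants $b_1,b_2$ satisfy $b_1b_2\ge0$, and $b=\sqrt{b_1b_2}$.

For $b>0$, take the four functions $\exp(b_2\eta+b\,\varepsilon_ix^i)$ with $\varepsilon_i=\pm1$ and $\varepsilon_1\varepsilon_2\varepsilon_3=1$. Their differentials are independent. Their second covariant derivatives vanish, because $\varepsilon_i\varepsilon_j=\delta_{ij}+|\epsilon_{ijl}|\varepsilon_l$. They are thus affine coordinates, and the connection is flat. For $b=0$, Eq.~(\ref{Gamma}) reduces to the three known flat FRW branches\cite{Hohmann,Gomes}. These are the trivial branch $b_1=b_2=0$, used in Refs.~\refcite{Harko1} and \refcite{Harko2}, and the two branches on which exactly one of $b_1,b_2$ is nonzero.

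Put $V=a_1a_2a_3=1/J$, $A=\sum_ia_i^{-2}$ and $H_i=\dot a_i/(Na_i)$. Equation~(\ref{Q}) gives
\be\label{Qcosm}
Q=Q_0-\frac{1}{NV}\frac{\mathrm{d}(V\cB)}{\mathrm{d}t},\qquad Q_0=2\sum_{i<j}H_iH_j,\qquad \cB=\frac{b_1NA}{c}+\frac{3b_2c}{N}.
\ee
The ansatz is invariant under translations and half-turns about the axes, acting on both $x^i$ and $\psi^i$. Hence $\cE_A=0$, and $\cE^{\mu\nu}$ is diagonal and homogeneous. The other metric and scalar equations follow by varying $N,a_i,F,\chi$ in the reduced action. The connection equation then follows from the Noether identity. By time reparametrization invariance, the equation for $N$ says that the conserved energy of the system with $N=1$ vanishes.

Take a flat FRW solution with scale factor $a$, Hubble rate $H$ and $N=1$, on a compact time interval $I$. We call it \emph{regular} if, throughout $I$,
\be\label{reg}
H\ne0,\qquad F\neq0,\qquad \dot F\ne0,\qquad f_2\,(\rho+p)\ne0,
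\ee
and in addition $F+2Qf_{QQ}\neq0$ on the trivial branch, or $f_{QQ}\ne0$ on the other two. Here $f_{QQ}=f_1''-2f_2''\rho$.

On the trivial branch $c$ drops out of the field equations, and we select the representative $c=1/a$. We deform it by setting $b_1=b_2=b>0$ and $c=N\sqrt{A/3}$. At this value $\partial\cB/\partial c=0$, so it may be substituted before varying $N$ and $a_i$. The reduced Lagrangian becomes
\be\label{L1}
NVf(Q,1/V),\qquad Q=Q_0-\frac{2b}{NV}\frac{\mathrm{d}}{\mathrm{d}t}\left(V\sqrt{3A}\right).
\ee
On the FRW solution, with $b=0$, its Hessian in the $H_i$ has eigenvalues $-2VF$ (twice) and $4V(F+2Qf_{QQ})$. The derivative of the energy under a common shift of the $H_i$ is $12HV(F+2Qf_{QQ})$. None of these vanishes.

On the other two branches, we give the vanishing constant a small value with the sign of the nonvanishing one. Since $f_{QQ}\neq0$, we can eliminate $\chi$ and define $\mathcal{U}(F,V)=F\chi-f$. After an integration by parts, the Lagrangian for $(a_i,F,\eta)$ is
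\be\label{L2}
NV(FQ_0-\mathcal{U})+V\dot F\,\cB .
\ee
For $N=1$ its velocity Hessian has two blocks. The $H_i$ block has eigenvalues $-2VF$ (twice) and $4VF$. The $(\dot F,\dot\eta)$ block has determinant $-V^2(3b_2-b_1A/c^2)^2$, which is nonzero on both branches. The energy is $V(FQ_0+\mathcal{U}+c\dot F\,\partial_c\cB)$, and its derivative under a common shift of the $H_i$ is $12HVF\neq0$.

In all three cases we have a regular system of ordinary differential equations, depending smoothly on $b_1$ and $b_2$. At any chosen $t_0\in I$ we prescribe
\be\label{data}
a_1=a_2=e^{\zeta}a,\qquad a_3=e^{-2\zeta}a,\qquad H_1=H_2=H_3,
\ee
with $\zeta\ne0$ small, and leave the other data unchanged. The implicit function theorem fixes the common value of the $H_i$ so that the energy vanishes. By uniqueness, $a_1=a_2$ at all times. For small deformations these exact solutions exist on all of $I$. As the deformation is removed, the metric, connection and density converge uniformly, with all derivatives, to those of the FRW solution. The anisotropy
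\be
\Delta=\frac{a_1^2-a_3^2}{a_1^2+a_3^2}
\ee
equals $\tanh3\zeta\ne0$ at $t_0$. On the trivial branch, Eq.~(\ref{data}) is a solution at all times when $b=0$. Taking $b$ small for each $\zeta$ then keeps $\Delta\neq0$ throughout $I$.

\subsection{Dispersion relation and instability}

We now evaluate $D$ on these solutions at a time when $\Delta\neq0$. In the rest frame of the fluid, let $k$ have frequency $\omega$ and wave vector $\mathbf{p}$. After a linear normalization of the $\psi^A$, the change $\delta(\partial_\mu\psi^A)=k_\mu\pi^A$ multiplies $J$ by $[(1+\mathbf{p}\cdot\pi)^2-\omega^2|\pi|^2]^{1/2}$. Equation~(\ref{M}) then gives
\be
\cM\propto f_J^2\,\omega^4\left[J\left(f_{\chi\chi}f_{JJ}-f_{\chi J}^2\right)|\mathbf{p}|^2-f_Jf_{\chi\chi}\,\omega^2\right].
\ee
Here $Jf_J=-2f_2(\rho+p)\neq0$, and $\dot F\neq0$ prevents $f_{\chi\chi}$ and $f_{\chi J}$ from vanishing together. So $\cM\not\equiv0$, and its irreducible factors have degree at most two.

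The level sets of $F$ are the slices of constant $t$. On them
\be
F_{ij}=-\frac{b_1\dot F}{c}\,\delta_{ij}\,,
\ee
so they are strictly convex. Since $\Gamma^\mu{}_{\mu i}=0$, Eqs.~(\ref{q}) and (\ref{Gamma}) give
\be
q_i=2V\Big[\Big(\frac{b_1}{c\,a_i^2}-b_2c\Big)k_0k_i+b\sum_{j,l}|\epsilon_{ijl}|\,\frac{k_jk_l}{a_j^{2}}\Big].
\ee
Up to a nonzero factor and a multiple of $\vec k=(k_1,k_2,k_3)$, this vector is $(k_2k_3,k_1k_3,X)$, where
\be
X=(1-\Delta)k_1k_2+\beta k_0k_3,\qquad \beta=\frac{b_1\Delta}{b\,c}\neq0 .
\ee
As $w^0=0$ and $\vec w\propto\vec k\times\vec q$, the sextic is a nonzero multiple of
\be\label{S0}
\cS_0=(k_2X-k_1k_3^2)^2+(k_2k_3^2-k_1X)^2+k_3^2(k_1^2-k_2^2)^2 .
\ee
Completing the square in $X$, with $|\vec k|^2=k_1^2+k_2^2+k_3^2$, we find
\be\label{square}
(k_1^2+k_2^2)\,\cS_0=\left[(k_1^2+k_2^2)X-2k_1k_2k_3^2\right]^2+k_3^2(k_1^2-k_2^2)^2|\vec k|^2 .
\ee
For real $\vec k$ with $k_3(k_1^2-k_2^2)\neq0$, the frequency is therefore complex:
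\be\label{rate}
\mathrm{Im}\,k_0=\pm\frac{k_1^2-k_2^2}{k_1^2+k_2^2}\,\frac{|\vec k|}{\beta}\,.
\ee

These points are generic. For (ii), view $\cS_0$ as a quadratic in $k_0$, with leading coefficient $\beta^2k_3^2(k_1^2+k_2^2)$. It does not vanish identically on $k_3=0$, since $|\Delta|<1$, or on $k_1=\pm ik_2$, where it still depends on $k_0$. So it has no nonconstant factor independent of $k_0$. It has no factor linear in $k_0$ either, because by Eq.~(\ref{square}) its roots involve $|\vec k|$, which is not a rational function. Thus $\cS_0$ is irreducible, and (iv) follows as well.

For (iii), suppose that $\cS_0$ is constant along a real direction $n$. The three cubics squared in Eq.~(\ref{S0}) are then bounded, and hence constant, along $n$. The third forces $\vec n=0$, and the first then forces $n_0=0$. Theorem 2 now gives our last result.

\result{Theorem 3}{Let $f_1,f_2$ be smooth. Take any regular flat FRW solution on $I$, on any of the three branches (with $c=1/a$ on the trivial one), and any $t_0\in I$. It is the uniform limit on $I\times\mathbb{R}^3$, with all derivatives, of exact homogeneous solutions that are ill-posed at $(o,n)$ for every point $o$ with $t=t_0$ and every $n\neq0$. On the trivial branch this can be achieved for all $t_0\in I$ at once.}

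Genericity and strict convexity are open conditions, so every solution sufficiently close to one of these near $o$ is also ill-posed, whether or not it is homogeneous. On the trivial branch $\beta\simeq a\Delta$. The rate (\ref{rate}) is then of the order of the physical wave number divided by the anisotropy. It does not depend on $f_1$ or $f_2$, and it increases as isotropy is approached.

The growing mode also affects the gravitational coupling. With $W=g^{\mu\nu}F_\mu F_\nu$, the combination $\delta W-(\dot W/\dot F)\,\delta F$ is gauge invariant. By (\ref{p2}) and (\ref{h}), its leading amplitude is $-2\dot Fk_0\varphi$. If $\varphi$ vanished, (\ref{p2}) and (\ref{p3}) would give $z^0=0$, $\vec z\parallel\vec k$ and $\vec k\cdot\vec z=0$. This is impossible for real $\vec k$ and $z\neq0$.

As an example, take the linear coupling $f_1=-Q$, $f_2=1+\ell^2Q$. On the trivial branch the Friedmann equation is $2QF=f$, so that
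\be
F=-(1+2\ell^2\rho),\qquad 3H^2=\frac{\rho}{1+2\ell^2\rho},\qquad \dot F=6\ell^2H(\rho+p).
\ee
Every solution with $\rho>0$ and $\rho+p>0$ is regular. Theorem 3 thus applies throughout the radiation and matter eras, for every $\ell\neq0$. The choice $f_2=1$ in the theorem covers $f(Q)$ gravity with a minimally coupled fluid.

\section{Conclusions}\label{secIV}

We have obtained the characteristic polynomial of the nonmetricity-matter coupling on an arbitrary background, and shown that second-order field equations do not make the theory predictive. At generic points the evolution is ill-posed for slices close to the level sets of $F$, and for all slices when those level sets are strictly convex. Exact solutions of the second kind accumulate at the regular flat FRW cosmologies of all three branches. This obstruction is distinct from the known ghost. It concerns the classical equations over arbitrarily short times, and makes no reference to the sign of the energy.

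The results have definite limits. Ill-posedness is established as the failure of the estimate (\ref{est}), and we have not constructed initial data for which no solution exists. We have not decided hyperbolicity for all slicings when the level sets of $F$ are saddle-shaped. Solutions with constant $F$, and matter with its own hypermomentum, are not covered. Finally, Eq.~(\ref{rate}) is the high-frequency limit on a fixed background, and the wave number at which it sets in may grow as the deformation is removed. Determining that scale would show how low a cutoff is needed to use these models as effective theories.

\end{document}
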